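# A short proof of the correspondence between higher order recurrence relations and orthogonal matrix polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durán and Van Assche showed that polynomials satisfying a Hermitian $(2N+1)$-term recurrence relation correspond to $N\times N$ matrix polynomials orthonormal on the real line. We give a short proof of this theorem in both directions, for complex and possibly unbounded coefficients. The proof includes the construction of the matrix of measures, so Favard's theorem for matrix polynomials is obtained rather than assumed. Apart from elementary facts about Hilbert spaces and measures, it uses only Herglotz's theorem on scalar positive definite sequences.

## 1. Introduction

If $(p_n)_n$ are the orthonormal polynomials of a positive measure on the real line, with positive leading coefficients, then
$$
xp_n(x)=a_{n+1}p_{n+1}(x)+b_np_n(x)+a_np_{n-1}(x), \tag{1.1}
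$$
with $p_{-1}=0$, $a_{n+1}>0$ and $b_n$ real. The theorem named after Favard [10] says that every such recurrence comes from a measure.

For $N\times N$ matrix polynomials the place of (1.1) is taken by
$$
tP_n(t)=D_{n+1}P_{n+1}(t)+E_nP_n(t)+D_n^*P_{n-1}(t),\qquad n\ge 0, \tag{1.2}
$$
where $P_{-1}=0$, $P_0$ is a non-singular constant matrix, $E_n=E_n^*$ and $\det D_n\ne0$. As usual, a *positive definite matrix of measures* is a matrix $\mathbf M$ of complex Borel measures on $\mathbb R$, with finite moments, such that $\mathbf M(B)$ is positive semidefinite for every Borel set $B$. The sequence $(P_n)_n$ is *orthonormal* with respect to $\mathbf M$ if $\deg P_n=n$ and
$$
\int P_n(t)\,d\mathbf M(t)\,P_m(t)^*=\delta_{n,m}I. \tag{1.3}
$$
The matrix version of Favard's theorem, which leads from (1.2) to (1.3), belongs to the theory developed by Krein [13] and by Aptekarev and Nikishin [2]. See [4] for a survey.

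Another generalization of (1.1) keeps the polynomials scalar and lengthens the recurrence:
$$
h(x)p_n(x)=c_{n,0}p_n(x)+\sum_{k=1}^N\bigl(\overline{c_{n,k}}\,p_{n-k}(x)+c_{n+k,k}\,p_{n+k}(x)\bigr),\qquad n\ge0. \tag{1.4}
$$
Here $h$ is a polynomial of degree $N\ge1$, the $c_{n,k}$ are complex, $c_{n,0}$ is real and $c_{n,N}\ne0$. The initial conditions are $p_n=0$ for $n<0$ and $\deg p_n=n$ for $0\le n<N$. Durán and Van Assche [8] proved that the two generalizations are equivalent. They take the matrix of measures from Durán's papers [5, 6], verify (1.2) entry by entry, and prepare the converse by a recursive chain of QR factorizations.

The substantial part of their theorem is the existence of $\mathbf M$. When the coefficients are unbounded, there are two usual ways to obtain it.

- One builds discrete measures from finite sections or quadrature formulas, selects a convergent subsequence, and estimates the tails to show that the moments converge [3, Chapter 6], [7].
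- One extends a symmetric operator to a self-adjoint operator in a larger space, by Naimark's theorem [14], and applies the spectral theorem for unbounded operators. The shortest account we know is Zagorodnyuk's [16, Section 2], which quotes both theorems.

In Section 2 we give a proof that needs neither finite sections and tail estimates nor self-adjoint extensions and spectral projections. The three conditions (1.2), (1.3) and (1.4) are each shown to say that one infinite matrix is Hermitian. The existence of $\mathbf M$, including its positivity and the finiteness of its moments, then follows from a first order identity between scalar measures on the unit circle. Section 3 has two examples. Section 4 recalls the few lines that prove Herglotz's theorem.

The ingredients are classical, and the closest earlier argument is the operator proof just mentioned. The decomposition of polynomials and the partition of a band matrix into blocks come from [5, 8]; see also [4, Section 1.4]. The Cayley transform is von Neumann's [15], and enlarging the space is Naimark's idea [14]. Polarizing Herglotz's measures is the first step of a standard proof of the spectral theorem for unitary operators [1]. The saving is that we stop at this first step and carry the scalar measures back to the line. The unitary operator is never converted into a self-adjoint one, so no adjoints, domains or functional calculus have to be dealt with.

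## 2. Scalar recurrences and matrix polynomials

Let $\mathbb P=\mathbb C[x]$, and take first $h(x)=x^N$. The polynomials $x^jh^a$ $(0\le j<N,\ a\ge0)$ have degrees $aN+j$ and form a basis of $\mathbb P$. If $e_0,\dots,e_{N-1}$ are the unit row vectors, the rule
$$
R(x^jh^a)=t^ae_j
$$
therefore defines a linear bijection from $\mathbb P$ onto the rows of $N$ polynomials in $t$. Its components are the operators $R_{N,j}$ of [8]. For instance, $N=2$ gives $R(x^5-2x^2+3x+7)=(7-2t,\ 3+t^2)$. From the definition,
$$
R(hp)=t\,R(p). \tag{2.1}
$$
We pair sequences $(p_k)_k$ of scalar polynomials with sequences $(P_n)_n$ of matrix polynomials by letting row $m$ of $P_n=(P_{n,m,j})_{m,j=0}^{N-1}$ be $R(p_{nN+m})$. Equivalently,
$$
p_{nN+m}(x)=\sum_{j=0}^{N-1}x^jP_{n,m,j}(h(x)),\qquad n\ge0,\quad 0\le m<N. \tag{2.2}
$$

**Theorem** (Durán and Van Assche). *For sequences related by (2.2), the following are equivalent.*

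(a) *$(p_k)_k$ satisfies a recurrence relation (1.4).*

(b) *$(P_n)_n$ satisfies a recurrence relation (1.2) and has lower triangular leading coefficients.*

(c) *$(P_n)_n$ is orthonormal with respect to a positive definite matrix of measures on the real line and has lower triangular leading coefficients.*

*Triangularity is only a normalization. An arbitrary sequence $(Q_n)_n$ of matrix polynomials is orthonormal if and only if it satisfies a relation (1.2). In that case there are constant unitary matrices $V_n$ such that $P_n=V_nQ_n$ satisfies* (b) *and* (c).

We use two facts about the unit circle $\mathbb T$. The first is that a complex measure $\nu$ on $\mathbb T$ is determined by the numbers $\int z^k\,d\nu$ $(k\in\mathbb Z)$, because trigonometric polynomials are dense in $C(\mathbb T)$. The second is the following [11], [12, Chapter I, Section 7].

**Herglotz's theorem.** *Let $(\gamma_k)_{k\in\mathbb Z}$ be complex numbers with $\sum_{k,l}\gamma_{k-l}a_k\overline{a_l}\ge0$ for every finitely supported sequence $(a_k)$. Then there is a finite positive measure $\nu$ on $\mathbb T$ with $\gamma_k=\int z^k\,d\nu$ for all $k$.*

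**Proof of the Theorem.**

*Step 1: reduction to one matrix.* By (2.2), $\deg p_k=k$ for all $k$ if and only if every $P_n$ has degree $n$ and a non-singular lower triangular leading coefficient. Each of (a), (b), (c) implies this. For (a) and (b) it follows by induction, since $c_{n,N}\neq0$ and $P_0$, $D_n$ are non-singular. For (c), the $(n+1)N$ rows of $P_0,\dots,P_n$ are orthonormal, so they span all rows of degree at most $n$, and the leading coefficient of $P_n$ has rank $N$.

We may thus assume $\deg p_k=k$ for all $k$. Expand $hp_k$ in the basis $(p_l)_l$ and apply $R$. By (2.1),
$$
hp_k=\sum_l J_{k,l}\,p_l,\qquad tP_n=\sum_m J[n,m]\,P_m, \tag{2.3}
$$
where the $J[n,m]$ are the $N\times N$ blocks of $J=(J_{k,l})_{k,l\ge0}$. The coefficients in both expansions are unique. Comparing degrees gives $J_{k,l}=0$ for $l>k+N$ and $J_{k,k+N}\ne0$. Hence $J[n,m]=0$ for $m>n+1$, and $J[n,n+1]$ is lower triangular and non-singular.

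If (a) or (b) holds, the recurrence displays $J$ as a Hermitian matrix. If (c) holds, then $J[n,m]=\int tP_n\,d\mathbf M\,P_m^*$, and again $J=J^*$.

Conversely, let $J=J^*$. Then $J_{k,l}=0$ for $|k-l|>N$, and the two expansions (2.3) are (1.4) and (1.2), with
$$
c_{n,k}=J_{n-k,n},\qquad E_n=J[n,n],\qquad D_n=J[n-1,n].
$$
(The $c_{n,k}$ with $n<k$, and $D_0$, multiply zero and play no role.) It remains to deduce (c) from $J=J^*$.

*Step 2: the matrix of measures.* Embed $\mathbb P$ linearly in $\ell^2(\mathbb Z)$ by identifying $p_k$ with the $k$th unit vector, $k\ge0$. The inner product is taken linear in its first argument. The equality $J=J^*$ says that $\langle hp,q\rangle=\langle p,hq\rangle$ for $p,q\in\mathbb P$, and so
$$
\|(h+i)p\|^2=\|hp\|^2+\|p\|^2=\|(h-i)p\|^2 .
$$
Thus $(h+i)p\mapsto(h-i)p$ extends to an isometry from the closure of $(h+i)\mathbb P$ onto the closure of $(h-i)\mathbb P$. The orthogonal complements of these subspaces both contain all unit vectors of negative index, so both are separable and infinite dimensional. Mapping an orthonormal basis of the first complement onto one of the second, we get a unitary operator $U$ on $\ell^2(\mathbb Z)$ with
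$$
U\bigl((h+i)p\bigr)=(h-i)p,\qquad p\in\mathbb P. \tag{2.4}
$$

Herglotz's theorem applies to $\gamma_k=\langle U^kp,p\rangle$, since the sum in its hypothesis equals $\|\sum_k a_kU^kp\|^2$. By polarization there are complex measures $\nu_{p,q}$ on $\mathbb T$ with
$$
\int z^k\,d\nu_{p,q}=\langle U^kp,q\rangle,\qquad k\in\mathbb Z,\quad p,q\in\mathbb P .
$$
These integrals determine the measures. Hence $\nu_{p,q}$ is sesquilinear in $(p,q)$, $\nu_{p,p}\ge0$, and (2.4) gives $z\,d\nu_{(h+i)p,q}=d\nu_{(h-i)p,q}$. Rearranged, this is
$$
(1-z)\,d\nu_{hp,q}=i(1+z)\,d\nu_{p,q}. \tag{2.5}
$$

Evaluating (2.5) on the set $\{1\}$ shows that no $\nu_{p,q}$ has mass at $z=1$. The map $t=i(1+z)/(1-z)$ is a homeomorphism of $\mathbb T\setminus\{1\}$ onto $\mathbb R$. It therefore carries $\nu_{p,q}$ to a measure $\mu_{p,q}$ on $\mathbb R$ with $\mu_{p,q}(\mathbb R)=\langle p,q\rangle$. Dividing (2.5) by $1-z$ and iterating, we find on bounded sets
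$$
d\mu_{h^ap,q}=t^a\,d\mu_{p,q},\qquad a\ge0. \tag{2.6}
$$
The left side has finite total variation. So $t^a$ is integrable for $\mu_{p,q}$, and (2.6) holds on all of $\mathbb R$.

Now put $\mathbf M=(\mu_{x^j,x^l})_{j,l=0}^{N-1}$. Its moments are finite, as just shown. For a row vector $v$ and $f=\sum_jv_jx^j$ we have $v\,\mathbf M(B)\,v^*=\mu_{f,f}(B)\ge0$, so $\mathbf M$ is positive definite. For $p=x^jh^a$ and $q=x^lh^b$, (2.6) gives
$$
\int R(p)\,d\mathbf M\,R(q)^*=\int t^{a+b}\,d\mu_{x^j,x^l}=\langle h^{a+b}x^j,x^l\rangle=\langle p,q\rangle. \tag{2.7}
$$
By sesquilinearity the two ends of (2.7) agree for all $p,q\in\mathbb P$. Letting $p$ and $q$ run through the $p_k$ gives (1.3), which proves (c).

*Step 3: normalization.* Let $(Q_n)_n$ be orthonormal or satisfy (1.2). Its leading coefficients $K_n$ are non-singular, by the arguments at the start of Step 1, which did not use triangularity for this. Gram–Schmidt on the columns of $K_n$, from last to first, gives a unitary $V_n$ with $V_nK_n$ lower triangular. Passing between $Q_n$ and $V_nQ_n$ preserves (1.3). It also preserves the form of (1.2), the coefficients becoming $V_{n-1}D_nV_n^*$ and $V_nE_nV_n^*$. The last assertions of the theorem now follow from the equivalence of (b) and (c). ∎

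The only property of $h$ that we used is $\deg(x^jh^a)=aN+j$. The theorem and its proof therefore hold word for word for every polynomial $h$ of degree $N$, which is the extension given at the end of [8, Section 2]. Note also that (2.7) makes $\int F\,d\mathbf M\,F^*$ strictly positive for every non-zero row $F$ of polynomials.

## 3. Examples

### 3.1 Inner products of Sobolev type

Suppose an inner product on $\mathbb P$ satisfies $\langle hp,q\rangle=\langle p,hq\rangle$. For its orthonormal polynomials, $J_{k,l}=\langle hp_k,p_l\rangle$ is Hermitian. So (a), (b) and (c) hold, and (2.7) represents the inner product by a matrix of measures, as in [6].

An instance is
$$
\langle p,q\rangle=\int p\,\overline q\,d\mu+\sum_{s=1}^S\lambda_s\,p^{(r_s)}(\xi_s)\,\overline{q^{(r_s)}(\xi_s)},\qquad h(x)=\prod_{s=1}^S(x-\xi_s)^{r_s+1},
$$
where $\lambda_s\ge0$, $\xi_s\in\mathbb R$, and $\mu$ is a positive measure on $\mathbb R$ with finite moments and infinite support. Here $\langle hp,q\rangle$ and $\langle p,hq\rangle$ both equal $\int hp\,\overline q\,d\mu$. An explicit $\mathbf M$ for such inner products is computed in [8, Section 3].

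### 3.2 Block Jacobi matrices with unequal deficiency indices

Inside $\ell^2(\{0,1,2,\dots\})$, the closures of $(h+i)\mathbb P$ and $(h-i)\mathbb P$ have codimensions equal to the deficiency indices of $J$. Dyukarev [9] gives block Jacobi matrices for which these differ. For such matrices no unitary operator on that space satisfies (2.4). This is the reason for working in $\ell^2(\mathbb Z)$, where both codimensions are infinite and no cases need to be distinguished.

## 4. Herglotz's theorem recalled

We include the standard argument by Fejér means, to show how little has been quoted.

**Proof of Herglotz's theorem.** Let $\sigma$ be normalized arc length on $\mathbb T$. Taking $a_k=z^{-k}$ for $0\le k<n$ in the hypothesis shows that
$$
F_n(z)=\frac1n\sum_{k,l=0}^{n-1}\gamma_{k-l}\,z^{l-k}\ge0\qquad (z\in\mathbb T).
$$
For $|k|<n$ we have $\int z^kF_n\,d\sigma=(1-|k|/n)\gamma_k$. The positive functionals $f\mapsto\int fF_n\,d\sigma$ thus all have norm $\gamma_0$ and converge on trigonometric polynomials. Hence they converge on $C(\mathbb T)$. By the Riesz representation theorem their limit is a finite positive measure $\nu$, and $\int z^k\,d\nu=\gamma_k$. ∎
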